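\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Pseudo-relativistic Hartree ground states]{A short existence proof for pseudo-relativistic Hartree ground states in an external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cingolani and Secchi that
\[
\sqrt{-\Delta+m^2}\,u+Vu=\bigl(W*|u|^\theta\bigr)|u|^{\theta-2}u\quad\text{in $\R^N$}
\]
has a positive ground state when the bounded potential $V$ lies, outside a ball, below its limit by an exponentially small amount. We minimize a quotient in $H^{1/2}(\R^N)$. The nonlocal term is handled by Minkowski's inequality and the decay at infinity by Young's inequality. No extension to a half-space, critical point theory or regularity theory is needed, and the endpoint of the range of exponential rates is covered too.
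\end{abstract}

\maketitle

\section{Introduction}

A large system of relativistic bosons of mass $m>0$, held together by gravity, is governed in the mean-field regime by the equation
\[
i\partial_t\psi=\bigl(\sqrt{-\Delta+m^2}-m\bigr)\psi-\bigl(|x|^{-1}*|\psi|^2\bigr)\psi,\qquad x\in\R^3,
\]
see \cite{ES}. Its standing waves describe boson stars at rest.

The variational study of the non-relativistic model goes back to Lieb \cite{Lieb77} and Lions \cite{Lions}; general powers are treated by Moroz and Van Schaftingen \cite{MVS}. In the relativistic case, Lieb and Yau \cite{LY} found ground states of every subcritical mass. Coti Zelati and Nolasco \cite{CN} obtained positive radial solutions for more general kernels, by passing to a Neumann problem in a half-space.

This note is concerned with the equation
\begin{equation}\label{eq:main}
\sqrt{-\Delta+m^2}\,u+Vu=\bigl(W*|u|^\theta\bigr)|u|^{\theta-2}u\quad\text{in $\R^N$},
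\end{equation}
where $N\geq3$, $m>0$ and $V$ has no symmetry. It was solved by Cingolani and Secchi \cite{CS}. The later papers \cite{BBMP,BMP} treat non-homogeneous nonlinearities, again in the half-space. They assume that $V$ lies below its limit everywhere, so that no decay estimate enters the existence proof. In \cite{CS}, and here, $V$ may exceed its limit by any amount on a bounded set.

\medskip
The hypotheses are the following.
\begin{itemize}
\item[(V1)] $V$ is continuous and bounded, and $V\geq-V_0$ for some $V_0\in(0,m)$.
\item[(V2)] $V_\infty:=\liminf_{|x|\to\infty}V(x)$ is positive, and for some $R>0$ and $k\in(0,2m]$ we have $V(x)\leq V_\infty-e^{-k|x|}$ whenever $|x|\geq R$.
\item[(W)] $2\leq\theta<\frac{2N}{N-1}$, and $W\in L^r(\R^N)+L^\infty(\R^N)$ with $r>\max\bigl\{1,\frac{N}{N(2-\theta)+\theta}\bigr\}$. The kernel $W$ is non-negative, radial, not a.e.\ zero, and tends to zero at infinity.
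\end{itemize}

\begin{theorem}\label{th:main}
Under (V1), (V2) and (W), equation \eqref{eq:main} has a positive solution $u\in H^{1/2}(\R^N)$. It has the least energy among all non-trivial solutions.
\end{theorem}

This contains \cite[Theorem 1.1]{CS}, where $k<2m$. The condition $W\not\equiv0$ is tacit there; if $W\equiv0$, the only solution is zero.

The proof in \cite{CS} applies the Mountain Pass Theorem in the half-space. It establishes a Palais--Smale condition by means of cut-offs and a splitting lemma of Ackermann \cite{Ack}. It adapts from \cite{CN} the existence, smoothness and pointwise decay of a solution $\omega$ of the limit problem, proves that $\nabla\omega$ decays too, and estimates the error made in truncating $\omega$.

We minimize a quotient instead, and rely on two observations. First, the $\theta$-th root of the Hartree energy is a \emph{norm} of the function $u(x)u(y)$. The triangle inequality then shows that every non-zero weak limit of a minimizing sequence minimizes the quotient. Second, the comparison with the limit problem only requires $e^{m|x_1|}\omega\in L^p$ for a single exponent $p$. This follows from one application of Young's inequality, without knowing that $\omega$ is bounded. The tools we quote are the textbook facts at the beginning of Section~\ref{sec:frame}.

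Several ideas are borrowed. The comparison with a distant translate of $\omega$ is the strategy of \cite{CS}; see also \cite{Lions,BaL,CCS}. The minimization follows the scheme of \cite[Section 2]{MVS}, with Minkowski's inequality in place of the nonlocal form of the Brezis--Lieb lemma \cite{BrL}. Recovering a non-zero weak limit by translations is due to Lieb \cite{Lieb83} and Lions \cite{Lions}; we do it by the frequency splitting used for refined Sobolev inequalities \cite{GMO}. For the resolvent kernel and its role in decay estimates see \cite{CMS,KSS}. Truncated exponential weights are a device of Agmon \cite{Agmon}, and the decay of solitary waves is deduced from a convolution equation in \cite{BoL}.

\section{The variational framework}\label{sec:frame}

Let $A=\sqrt{-\Delta+m^2}$ be the Fourier multiplier with symbol $a(\xi)=\sqrt{|\xi|^2+m^2}$. We write $|\cdot|_s$ for the norm of $L^s=L^s(\R^N)$, and $H$ for the real space $H^{1/2}(\R^N)$ with the norm
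\[
\|u\|^2=\int a(\xi)|\hat u(\xi)|^2\,d\xi\geq m|u|_2^2 .
\]
Put $2^\sharp=2N/(N-1)$. Then $C_c^\infty$ is dense in $H$, the embedding $H\subset L^s$ is continuous for $2\leq s\leq2^\sharp$, and $H\subset L^s_{\rm loc}$ is compact for $2\le s<2^\sharp$ \cite[Chapters 7 and 8]{LL}. Treating a large ball and its complement separately, we see that
\begin{equation}\label{eq:rellich}
v_n\rightharpoonup0\text{ in }H\quad\Longrightarrow\quad\int\phi\,|v_n|^s\to0
\end{equation}
if $2\leq s<2^\sharp$ and $\phi$ is bounded and tends to zero at infinity. We also use Young's inequality, $|f*g|_s\leq|f|_{s_1}|g|_{s_2}$ for exponents in $[1,\infty]$ with $1+\frac1s=\frac1{s_1}+\frac1{s_2}$, and the subordination formula \cite[Chapter III, \S2]{Stein}
\begin{equation}\label{eq:sub}
e^{-\tau b}=\frac{1}{2\sqrt\pi}\int_0^\infty\tau\,t^{-3/2}e^{-\tau^2/4t}\,e^{-tb^2}\,dt\qquad(\tau,b>0).
\end{equation}

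\begin{lemma}\label{lem:G}
For $\lambda>0$, the operator $(A+\lambda)^{-1}$ is the convolution with a radial function $G_\lambda>0$ such that
\[
e^{m|x_1|}G_\lambda\in L^s\qquad\text{for }1\leq s<\tfrac{N}{N-1}.
\]
Moreover, $\bigl\||u|\bigr\|\leq\|u\|$ for every $u\in H$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:sub} by $e^{-\lambda\tau}$ and integrate in $\tau$:
\[
\frac1{b+\lambda}=\int_0^\infty\rho(t)e^{-tb^2}\,dt,\qquad
\rho(t)=\frac{t^{-3/2}}{2\sqrt\pi}\int_0^\infty\tau e^{-\lambda\tau}e^{-\tau^2/4t}\,d\tau .
\]
Dropping either exponential gives $0<\rho(t)\leq C\min\{t^{-1/2},t^{-3/2}\}$. The choice $b=a(\xi)$ shows that the kernel of $(A+\lambda)^{-1}$ is
\[
G_\lambda=\int_0^\infty\rho(t)e^{-m^2t}h_t\,dt,\qquad h_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}.
\]
Completing the square, $e^{\pm mx_1-m^2t}h_t(x)=h_t(x\mp2mt\mathbf e_1)$, where $\mathbf e_1=(1,0,\dots,0)$. Also $|h_t|_s=Ct^{-\beta}$ with $\beta=\frac N2(1-\frac1s)\in[0,\frac12)$. Hence
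\[
\bigl|e^{m|x_1|}G_\lambda\bigr|_s\leq2\int_0^\infty\rho(t)|h_t|_s\,dt<\infty .
\]
The last assertion follows by the classical argument of Beurling and Deny. Since $\lambda-\lambda^2/(a+\lambda)$ increases to $a$ as $\lambda\to\infty$, every real $u\in L^2$ satisfies
\[
\|u\|^2=\lim_{\lambda\to\infty}\Bigl(\lambda|u|_2^2-\lambda^2\int(G_\lambda*u)\,u\Bigr)\in[0,\infty].
\]
The bracket does not increase when $u$ is replaced by $|u|$.
\end{proof}

We turn to the nonlinear term. We may assume $r<\infty$, and we set
\[
p=\frac{2r\theta}{2r-1},\qquad q=\frac{p}{p-2},\qquad p'=\frac p{p-1}.
\]
Then
\begin{equation}\label{eq:exp}
2\leq\theta<p<2^\sharp,\qquad\frac1{2r}+\frac\theta p=1,\qquad\frac1{2r}+\frac{\theta-2}p=\frac1q,\qquad\frac1q+\frac1p=\frac1{p'},
\end{equation}
the inequality $p<2^\sharp$ being equivalent to $r>N/(N(2-\theta)+\theta)$. For $u,v\in H$ let
\begin{gather*}
P(u,v)=\Bigl(\iint|u(x)v(y)|^\theta\,W(x-y)\,dx\,dy\Bigr)^{1/\theta},\\
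\D(u)=P(u,u)^\theta,\qquad K_u=\bigl(W*|u|^\theta\bigr)|u|^{\theta-2},
\end{gather*}
with $|u|^0=1$. Thus $P(u,v)=P(v,u)$ is the norm of $u(x)v(y)$ in $L^\theta(\mu)$, where $d\mu=W(x-y)\,dx\,dy$.

\begin{lemma}\label{lem:P}
Let $u,v\in H$ and $\varepsilon>0$.
\begin{itemize}
\item[(i)] $P(u,v)^\theta\leq\varepsilon|u|_\theta^\theta|v|_\theta^\theta+C_\varepsilon|u|_p^\theta|v|_p^\theta$. In particular, $P(u,v)\leq C\|u\|\|v\|$.
\item[(ii)] $(K_u-\varepsilon)^+\in L^q$.
\item[(iii)] If $v_n\rightharpoonup0$ in $H$, then $P(u,v_n)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $W_\varepsilon=(W-\varepsilon)^+$ has bounded support, so it belongs to $L^r$. By Young's inequality,
\[
W*|u|^\theta\leq\varepsilon|u|_\theta^\theta+W_\varepsilon*|u|^\theta,\qquad\bigl|W_\varepsilon*|u|^\theta\bigr|_{2r}\leq|W_\varepsilon|_r|u|_p^\theta .
\]
Multiplying by $|v|^\theta$ and using H\"older's inequality, we get (i). Multiplying instead by $|u|^{\theta-2}\leq1+|u|^{p-2}$, we get
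\[
K_u-\varepsilon|u|_\theta^\theta\leq\varepsilon|u|_\theta^\theta\,|u|^{p-2}+\bigl(W_\varepsilon*|u|^\theta\bigr)|u|^{\theta-2}.
\]
The right-hand side is in $L^q$ by \eqref{eq:exp}. As $\varepsilon$ is arbitrary, (ii) follows.

If $\varphi\in C_c^\infty$, then $W*|\varphi|^\theta$ is bounded and tends to zero at infinity, so $P(\varphi,v_n)\to0$ by \eqref{eq:rellich}. Since $P(u,v_n)\leq P(\varphi,v_n)+C\|u-\varphi\|$, (iii) follows by density.
\end{proof}

Let $U$ denote either $V$ or the constant $V_\infty$, and put
\[
Q_U(u)=\|u\|^2+\int Uu^2,\qquad I_U(u)=\frac12Q_U(u)-\frac1{2\theta}\D(u).
\]
By (V1), $(1-V_0/m)\|u\|^2\leq Q_U(u)\leq C\|u\|^2$. The functional $\D$ is the composition of a bounded quadratic map $H\to L^\theta(\mu)$ with the $\theta$-th power of the norm. It is therefore of class $C^1$, with $\D'(u)\varphi=2\theta\int K_uu\varphi$. So the critical points of the energy $I_U$ are the weak solutions of
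\begin{equation}\label{eq:U}
Au+Uu=K_uu .
\end{equation}
For a solution $u$ and any $\lambda>0$, the function $(A+\lambda)u=(K_u+\lambda-U)u$ lies in $L^2+L^{p'}\subset L^2+L^1$, by Lemma \ref{lem:P}(ii) and \eqref{eq:exp}. Taking Fourier transforms, we find
\begin{equation}\label{eq:int}
u=G_\lambda*\bigl((K_u+\lambda-U)u\bigr).
\end{equation}

Solutions will come from the problem
\[
S_U=\inf\{Q_U(u)\mid u\in H,\ P(u,u)=1\}.
\]
The constraint is met by a multiple of a Gaussian, because $W\not\equiv0$. Minimizing sequences are bounded in $H$, and $Q_U(v)\geq S_UP(v,v)$ for all $v\in H$. We call $u\neq0$ an \emph{optimizer} for $S_U$ if $Q_U(u)=S_UP(u,u)$.

\begin{proposition}\label{prop:weak}
If a minimizing sequence for $S_U$ has a non-zero weak limit, then \eqref{eq:U} has a non-negative solution which is an optimizer for $S_U$.
\end{proposition}

\begin{proof}
Write the sequence as $u_n=u+v_n$, with $u\neq0$ and $v_n\rightharpoonup0$. Expand the product $u_n(x)u_n(y)$. Minkowski's inequality in $L^\theta(\mu)$ gives
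\[
1=P(u_n,u_n)\leq P(u,u)+2P(u,v_n)+P(v_n,v_n),
\]
and the middle term tends to zero by Lemma \ref{lem:P}(iii). Since $Q_U$ is a bounded quadratic form, $Q_U(u_n)=Q_U(u)+Q_U(v_n)+o(1)$. Hence
\[
Q_U(u)+Q_U(v_n)=S_U+o(1)\leq S_UP(u,u)+Q_U(v_n)+o(1).
\]
So $u$ is an optimizer, and in particular $\D(u)>0$. By Lemma \ref{lem:G} we may replace $u$ by $|u|$. Multiplying by a positive constant, we may also assume $Q_U(u)=\D(u)$. The derivative of $Q_U/\D^{1/\theta}$ vanishes at $u$, and with this normalization that means $Q_U'(u)=\frac1\theta\D'(u)$, which is \eqref{eq:U}.
\end{proof}

\section{The limit problem}

We first take $U=V_\infty$, and write $Q_\infty$, $S_\infty$ for $Q_U$, $S_U$. In contrast with \cite{CS}, the limit level is defined over the whole space rather than over symmetric functions, so no question of symmetry arises.

\begin{proposition}\label{prop:limit}
There is an optimizer $\omega\geq0$ for $S_\infty$ such that $A\omega+V_\infty\omega=K_\omega\omega$.
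\end{proposition}

\begin{proof}
Let $\{u_n\}$ be a minimizing sequence. Lemma \ref{lem:P}(i), with $\varepsilon$ small, gives $\delta>0$ such that $|u_n|_p\geq2\delta$ for all $n$. Let $\Pi$ be the Fourier projection onto the frequencies $|\xi|\leq L$. Then
\[
|u_n-\Pi u_n|_2\leq L^{-1/2}\|u_n\|,\qquad|u_n-\Pi u_n|_{2^\sharp}\leq C\|u_n\|,
\]
with $C$ independent of $L$. Since $2<p<2^\sharp$, by interpolation we can fix $L$ so that $|u_n-\Pi u_n|_p\leq\delta$ for all $n$. Then
\[
\delta^p\leq|\Pi u_n|_p^p\leq|\Pi u_n|_\infty^{p-2}\,|u_n|_2^2 ,
\]
so there are $c>0$ and points $y_n$ with $|\Pi u_n(y_n)|\geq c$. The sequence $u_n(\cdot+y_n)$ is still minimizing, and a subsequence converges weakly. The limit is not zero, because $u\mapsto\Pi u(0)$ is a bounded linear functional on $H$. Now apply Proposition \ref{prop:weak}.
\end{proof}

\begin{lemma}\label{lem:decay}
We have $e^{m|x_1|}\omega\in L^p$.
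\end{lemma}

\begin{proof}
Let $\lambda=V_\infty/2$ and $g=(K_\omega-\lambda)^+\in L^q$. By \eqref{eq:int},
\begin{equation}\label{eq:subsol}
0\leq\omega\leq G_\lambda*(g\omega).
\end{equation}
The bounded weights $\eta_n(x)=\min\{e^{m|x_1|},n\}$ satisfy $\eta_n(x)\leq e^{m|x_1-y_1|}\eta_n(y)$. Therefore
\[
\eta_n\omega\leq\Gamma*(g\,\eta_n\omega),\qquad\text{where }\Gamma=e^{m|x_1|}G_\lambda .
\]
Since $p/2<N/(N-1)$, Lemma \ref{lem:G} gives $\Gamma\in L^{p/2}$. By the inequalities of Young and H\"older, for every $\ell>0$,
\[
|\eta_n\omega|_p\leq|\Gamma|_{p/2}\,|g\,\eta_n\omega|_{p'}
\leq|\Gamma|_{p/2}\Bigl(e^{m\ell}|g|_q|\omega|_p+\bigl|g\mathbf 1_{\{|x|>\ell\}}\bigr|_q\,|\eta_n\omega|_p\Bigr).
\]
Fix $\ell$ so that $|\Gamma|_{p/2}\,|g\mathbf 1_{\{|x|>\ell\}}|_q\leq\frac12$. As $|\eta_n\omega|_p$ is finite, we can absorb the last term:
\begin{equation}\label{eq:bound}
|\eta_n\omega|_p\leq2e^{m\ell}|\Gamma|_{p/2}|g|_q|\omega|_p .
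\end{equation}
The lemma follows by monotone convergence.
\end{proof}

\section{Comparison of the levels}

\begin{lemma}\label{lem:strict}
We have $S_V<S_\infty$.
\end{lemma}

\begin{proof}
Since $V$ is bounded and $k\leq2m$, (V2) provides $M>0$ such that
\[
V(x)-V_\infty\leq M\mathbf 1_{\{|x|<R\}}-e^{-2m|x|}\qquad\text{for all }x\in\R^N .
\]
For $t>0$ let $\omega_t=\omega(\cdot+t\mathbf e_1)$, and let $B_t$ be the ball of radius $R$ centred at $t\mathbf e_1$. Using $|y-t\mathbf e_1|\leq|y|+t$, and $y_1\geq t-R$ on $B_t$, we obtain
\[
e^{2mt}\int(V-V_\infty)\,\omega_t^2\leq Me^{2mR}\int_{B_t}\bigl(e^{m|y_1|}\omega\bigr)^2\,dy-\int e^{-2m|y|}\omega^2\,dy .
\]
As $t\to\infty$, the integral over $B_t$ tends to zero by H\"older's inequality and Lemma \ref{lem:decay}. The last integral is a positive constant. Hence, for large $t$,
\[
S_VP(\omega_t,\omega_t)\leq Q_V(\omega_t)<Q_\infty(\omega_t)=S_\infty P(\omega_t,\omega_t).\qedhere
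\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Take a weakly convergent minimizing sequence $\{u_n\}$ for $S_V$. By (V2), $V(x)\to V_\infty$ as $|x|\to\infty$. If the weak limit were zero, \eqref{eq:rellich} would give
\[
S_V=\lim Q_V(u_n)=\lim Q_\infty(u_n)\geq S_\infty,
\]
contrary to Lemma \ref{lem:strict}. So Proposition \ref{prop:weak} yields a solution $u\geq0$ of \eqref{eq:main} which is an optimizer for $S_V$.

With $\lambda=1+|V|_\infty$, identity \eqref{eq:int} gives
\[
u\geq G_\lambda*\min\{u,1\}.
\]
The right-hand side is continuous and everywhere positive. Thus $u$ is positive, and even bounded away from zero on compact sets.

Finally, every non-trivial solution $v$ satisfies $\D(v)=Q_V(v)>0$, so that
\[
I_V(v)=\frac{\theta-1}{2\theta}\Bigl(\frac{Q_V(v)}{P(v,v)}\Bigr)^{\theta/(\theta-1)}\geq\frac{\theta-1}{2\theta}\,S_V^{\theta/(\theta-1)}=I_V(u).
\]
The theorem is proved. \qed

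\section{A further property of the solution}

This section is not needed for Theorem \ref{th:main}. It shows that the same tools give the pointwise bound in \cite[Theorem 7.1]{CS}.

\begin{proposition}
The solution $u$ found above is continuous, and $0<u(x)\leq Ce^{-m|x|}$ for all $x\in\R^N$.
\end{proposition}

\begin{proof}
Let $\lambda=V_\infty/2$ and $g=(K_u+\lambda-V)^+$. Then $g\leq(K_u-\frac14V_\infty)^++(\frac34V_\infty-V)^+\in L^q$, and $u$ satisfies \eqref{eq:subsol}. For a unit vector $\sigma$, put $z=e^{m|x\cdot\sigma|}u$ and $\Gamma=e^{m|x\cdot\sigma|}G_\lambda$. The proof of Lemma \ref{lem:decay} gives $z\leq\Gamma*(gz)$ and $|z|_p\leq C$. Since $G_\lambda$ is radial, \eqref{eq:bound} shows that $C$ does not depend on $\sigma$.

As $p<2^\sharp$, we have $q>N$; fix $0<\delta<\frac1N-\frac1q$. If $p\leq s_0<\infty$ and $\frac1{s_1}=(\frac1{s_0}-\delta)^+$, then
\[
|z|_{s_1}\leq|\Gamma|_s|g|_q|z|_{s_0},\qquad\text{where }1-\frac1s=\frac1q+\frac1{s_0}-\frac1{s_1}\in\Bigl(0,\frac1N\Bigr),
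\]
and $|\Gamma|_s<\infty$ by Lemma \ref{lem:G}. Finitely many such steps give $|z|_\infty\leq C$, uniformly in $\sigma$. In particular $u$ is bounded, so \eqref{eq:int} expresses it as the convolution of $G_\lambda\in L^1\cap L^{q/(q-1)}$ with an element of $L^\infty+L^q$. Hence $u$ is continuous. It remains to choose $\sigma$ parallel to $x$.
\end{proof}

\end{document}
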